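\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{span}

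\begin{document}

\title{The singularities of the commutator measure on a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pointwise size of the density of the commutator of two Haar
random elements of a compact, simply connected, simple Lie group. The density
is continuous and strictly positive outside the center, including at the
singular values of the commutator map. Near a central element $z$ it is given
by an exact finite formula, and its order of growth is the number of
fundamental representations on which $z$ acts trivially. This yields matching
upper and lower bounds on the whole group, the pointwise validity of Frobenius'
formula, and the endpoint integrability of the density. We also show that an
element is the commutator of a pair generating a dense subgroup if and only if
it is not central.
\end{abstract}

\maketitle

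\section{Introduction}

Let $G$ be a compact, connected and simply connected Lie group with simple Lie
algebra $\g$. We write $Z$ for its center, $r$ for its rank and $h$ for its
Coxeter number, so that $\dim G=r(h+1)$. The \emph{commutator measure} $\tau$
is the image of the Haar probability measure of $G\times G$ under
\begin{equation}\label{comm}
c:G\times G\longrightarrow G,\qquad c(a,b)=[a,b]=aba^{-1}b^{-1}.
\end{equation}
By Frobenius' formula, $\tau$ has a density $f\in L^2(G)$ with Fourier series
\begin{equation}\label{frob}
f\sim\sum_{\lambda}\frac{\chi_\lambda}{d_\lambda}\,.
\end{equation}
Here $\lambda$ runs over the dominant weights, and $\chi_\lambda$ and
$d_\lambda$ are the character and the dimension of the corresponding
representation. The map \eqref{comm} is the basic example of a group valued
moment map \cite{AMM}. For generic $g$, Witten's formula expresses the
symplectic volume of the moduli space of flat connections on a one-holed torus
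with boundary holonomy $g$ in terms of $f(g)$, see \cite{Wit,Liu,AMW}.

On the regular elements of $G$, the function $f$ is the quotient of a piecewise
polynomial function by the Weyl denominator \cite{Wit,Sze,BV}, and it is smooth
near every regular value of $c$. Neither description controls $f$ near a
singular value of $c$ at which the Weyl denominator vanishes. The series
\eqref{frob} does not do so directly either, since the numbers
$\chi_\lambda(g)/d_\lambda$ need not be summable. This paper answers three
questions which, as far as we know, have been open for general $G$: where is
$f$ unbounded, what is its behaviour there, and can it vanish?

To state the answer, fix an invariant inner product on $\g$, with associated
distance $d$ on $G$, and a maximal torus $T$ with Lie algebra $\ft$ and Weyl
group $W$. We regard the weight lattice $P$ as a subset of $\ft$, the character
attached to $\mu\in P$ being $(e^X)^\mu=e^{2\pi i\ip{\mu}{X}}$. Let $\Phi^+$ be
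a set of positive roots, $\rho$ their half-sum, $\omega_1,\dots,\omega_r$ the
fundamental weights, and put
\begin{equation}\label{feps}
j(X):=\prod_{\alpha\in\Phi^+}\frac{\sin\pi\ip{\alpha}{X}}{\pi\ip{\alpha}{X}}\,,
\qquad
f_\eps:=\sum_\lambda e^{-\pi\eps|\lambda+\rho|^2}\,\frac{\chi_\lambda}{d_\lambda}\,,
\quad \eps>0.
\end{equation}
A \emph{flat} is an intersection of root hyperplanes in $\ft$, the space $\ft$
itself included. We write $\F$ for the set of flats and $m:\F\to\Z$ for its
M\"obius function. For $U\in\F$ and $X\in\ft\setminus\{0\}$, let $q_U(X)$ be
the density at the origin of the orthogonal projection to $U$ of a random point
of the adjoint orbit of $X$, normalized as in Section \ref{sec:orbits}. The
function $q_U$ is continuous, positive and homogeneous of degree $-\dim U$, and
$q_{\{0\}}=1$. Finally, for $z\in Z$ we set
\begin{equation}\label{rz}
\F^z:=\{U\in\F\mid z^\mu=1\text{ for all }\mu\in P\cap U\},\qquad
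r_z:=\#\{i\mid z^{\omega_i}=1\}.
\end{equation}

\begin{thm}\label{main}
The density $f$ has a representative which is continuous and strictly positive
on $G\setminus Z$, and $f_\eps\to f$ locally uniformly on $G\setminus Z$ as
$\eps\to0$. For every $z\in Z$ and all sufficiently small
$X\in\ft\setminus\{0\}$, one has
\begin{equation}\label{mainfla}
f(ze^X)=\frac{z^\rho}{|W|\,j(X)}\sum_{U\in\F^z}m(U)\,q_U(X).
\end{equation}
Furthermore, there is a constant $C=C(G)$ such that for all $g\in G\setminus Z$,
\begin{equation}\label{twosided}
C^{-1}\sum_{z\in Z}d(g,z)^{-r_z}\;\le\;f(g)\;\le\;C\sum_{z\in Z}d(g,z)^{-r_z}.
\end{equation}
\end{thm}

Formula \eqref{mainfla} is an identity with no remainder, in which
$z^\rho=\pm1$. Its most singular terms come from a single $W$-orbit of flats of
dimension $r_z$. The strongest singularity is at the identity, where $r_e=r$.
At the opposite extreme, $r_z=0$ precisely when $G=\mathrm{SU}(n)$ and $z$
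generates the center, and then $f$ is smooth at $z$. In general, $r_z$ is the
rank that Borel, Friedman and Morgan \cite{BFM} attach to the pairs with
commutator $z$. Thus the fibers of $c$ over the center create singularities of
$f$, while its singular fibers over non-central elements never do.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] One has $f\in L^p(G)$ if and only if $p<h+1$, and $f$ belongs to
weak $L^{h+1}(G)$.
\item[(ii)] There is $\kappa>0$ such that $\tau(E)\ge\kappa\int_E dg$ for every
Borel set $E\subset G$.
\item[(iii)] For every $z\in Z$ there is $\kappa_z>0$ such that, as $\eta\to0$,
\[
\tau\big(\{g\mid d(g,z)<\eta\}\big)=\kappa_z\,\eta^{\dim G-r_z}\big(1+O(\eta)\big).
\]
\end{enumerate}
\end{cor}

The lower bound in \eqref{twosided} rests on the existence of a regular point
in every non-central fiber of $c$. This also has the following consequence.

\begin{thm}\label{gen}
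An element of $G$ is the commutator of two elements generating a dense subgroup
if and only if it is not central.
\end{thm}

Let us compare these statements with earlier work. Got\^o \cite{Got} proved
that $c$ is surjective, and D'Andrea and Maffei \cite{DM} proved that it is
open at the identity. Corollary \ref{cor}(ii) and Theorem \ref{gen} strengthen
Got\^o's theorem in two different ways. Membership of $f$ in $L^p$ for $p<h+1$
already follows from the Hausdorff--Young inequality and the theorem of Larsen
and Lubotzky \cite{LL} that $\sum d_\lambda^{-s}$ converges for $s>2/h$, but
that argument gives no pointwise information. Pointwise bounds for individual
characters were obtained by Hare \cite{Har}. For unitary groups, a positive
formula for the volumes of the moduli spaces was recently found in
\cite{FGLT}. Other aspects of $\tau$ are studied in \cite{PBN,Ful,GS}, and
estimates for characters and word measures that are uniform in the rank are
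proved in \cite{AGL,Cha}; we refer to \cite{BG} for a survey. Theorem
\ref{main} can be viewed as a compact counterpart of the theorem of Larsen and
Lu \cite{LLu} that the commutator map of $\mathrm{SL}_n$ is flat outside the
center. Theorem \ref{gen} is a counterpart, without exceptional set, of a
theorem of Garion and Shalev \cite{GaSh} on finite simple groups.

Our proof works at the singular values themselves. Near $s\in T$,
Harish-Chandra's formula for the centralizer of $s$ writes $f$ as an average of
a multiple Bernoulli series from which the roots that are trivial on $s$ have
been removed. When $s$ is not central, we show that the discontinuities of this
series avoid $s$. When $s$ is central, Poisson summation gives \eqref{mainfla}.
For positivity we use the classical idea \cite{Gol,SL} that a singular level of
a moment map is modelled on the zero set of a quadratic form. We reduce to a
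single real valued form and prove that it is indefinite by a trace computation.

The passage to an arbitrary compact connected semisimple group is immediate,
since $f$ is multiplicative under direct products and is averaged over the
fibers of a finite covering. On the other hand, our constants depend on $G$. We
make no claim of uniformity in the rank, nor about non-compact or $p$-adic
groups.

Section \ref{sec:setup} collects the background. Section \ref{sec:geom} treats
the fibers of $c$. Sections \ref{sec:noncentral} and \ref{sec:central} analyse
the Frobenius series at non-central and at central elements, and Section
\ref{sec:proof} contains the proofs of the main results and some examples.

\section{Background and setup}\label{sec:setup}

\subsection{Roots and flats}\label{sec:roots}

Let $\Phi$ be the root system and $\alpha^\vee=2\alpha/|\alpha|^2$, so that
$\ip{\alpha^\vee}{\mu}\in\Z$ for $\mu\in P$. For $s\in T$ we put
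\[
\Phi_s:=\{\alpha\in\Phi\mid s^\alpha=1\},\qquad A_s:=\Phi^+\setminus\Phi_s.
\]
The identity component $K_s$ of the centralizer of $s$ has root system
$\Phi_s$, and its Weyl group $W_s$ fixes $s$. The conjugacy class of $s$ has
dimension $2|A_s|$, and $s$ is central if and only if $A_s=\emptyset$. We
factor $\varpi(\mu):=\prod_{\alpha\in\Phi^+}\ip{\alpha^\vee}{\mu}$ as
$\varpi=\varpi_s\,\varpi^s$, where
\[
\varpi_s(\mu):=\prod_{\alpha\in\Phi^+\cap\Phi_s}\ip{\alpha^\vee}{\mu},\qquad
\varpi^s(\mu):=\prod_{\alpha\in A_s}\ip{\alpha^\vee}{\mu}.
\]
Let $\F_s\subset\F$ be the set of intersections of hyperplanes $\alpha^\perp$
with $\alpha\in\Phi_s$. Its M\"obius function is defined by $m_s(\ft)=1$ and
$\sum_{U'\supseteq U}m_s(U')=0$ for $U\neq\ft$. In terms of indicator
functions,
\begin{equation}\label{moebius}
\mathbf 1_{\{\varpi_s\neq0\}}=\sum_{U\in\F_s}m_s(U)\,\mathbf 1_U.
\end{equation}
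For central $s$ we have $\F_s=\F$ and $m_s=m$. The function $m$ is
$W$-invariant and vanishes nowhere \cite[Section 2.2]{OT}. Every flat is
$W$-conjugate to one of the spaces
\begin{equation}\label{standard}
U_I:=\Span\{\omega_i\mid i\in I\},\qquad\text{for which}\quad
P\cap U_I=\bigoplus_{i\in I}\Z\omega_i,
\end{equation}
where $I\subset\{1,\dots,r\}$.

\subsection{Characters and descent to a centralizer}

Schur orthogonality gives $\int\chi_\lambda\,d\tau=1/d_\lambda$, and $\tau$ is
invariant under conjugation and inversion. Hence $f_\eps$ is
$e^{-\pi\eps|\rho|^2}$ times the convolution of $\tau$ with a heat kernel of
$G$, and
\begin{equation}\label{weak}
f_\eps\,dg\longrightarrow\tau\quad\text{weakly as }\eps\to0.
\end{equation}

For $s\in T$ and $X\in\ft$, let $\nu_{s,X}$ be the law of $\pr_\ft\Ad_kX$ for a
Haar random $k\in K_s$, where $\pr$ denotes orthogonal projection. This
probability measure is supported in the ball of radius $|X|$. Put
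$\hat\nu_{s,X}(\mu):=\int e^{2\pi i\ip{\mu}{Y}}d\nu_{s,X}(Y)$.
Harish-Chandra's formula \cite{HC}, which is a case of the theorem of
Duistermaat and Heckman \cite{DH}, states that
\begin{equation}\label{HC}
\sum_{w\in W_s}\sgn(w)\,e^{2\pi i\ip{w\mu}{X}}
=c_s\,\varpi_s(\mu)\,\varpi_s(X)\,\hat\nu_{s,X}(\mu)
\end{equation}
for a constant $c_s\ne0$ and all $\mu,X\in\ft$.

\begin{lem}\label{descent}
For every $s\in T$ there is a smooth function $J_s$ on a neighborhood of $0$ in
$\ft$ such that, for all dominant weights $\lambda$,
\begin{equation}\label{descentfla}
\frac{\chi_\lambda(se^X)}{d_\lambda}
=J_s(X)\sum_{\mu\in W(\lambda+\rho)}\frac{s^\mu\,\hat\nu_{s,X}(\mu)}{\varpi^s(\mu)}\,.
\end{equation}
For $z\in Z$ one has $J_z(X)=z^\rho/(|W|\,j(X))$.
\end{lem}

\begin{proof}
Let $\Delta(t)=t^\rho\prod_{\alpha\in\Phi^+}(1-t^{-\alpha})$. Since
$\varpi(w\mu)=\sgn(w)\varpi(\mu)$, Weyl's character and dimension formulas give
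\[
\Delta(se^X)\,\frac{\chi_\lambda(se^X)}{d_\lambda}
=\varpi(\rho)\sum_{\mu\in W(\lambda+\rho)}\frac{s^\mu e^{2\pi i\ip{\mu}{X}}}{\varpi(\mu)}\,.
\]
Replace $\mu$ by $w\mu$, average over $w\in W_s$, and use $s^{w\mu}=s^\mu$ and
\eqref{HC}. When $\Delta(se^X)\neq0$, this gives \eqref{descentfla} with
\[
J_s(X)=\frac{c_s\,\varpi(\rho)\,\varpi_s(X)}{|W_s|\,\Delta(se^X)}\,.
\]
The factors of $\Delta(se^X)$ that vanish at $X=0$ are those indexed by
$\Phi^+\cap\Phi_s$. So $J_s$ is smooth near $0$, and \eqref{descentfla} extends
by continuity. For $z\in Z$ we have
$\Delta(ze^X)=z^\rho\prod_{\alpha\in\Phi^+}2i\sin\pi\ip{\alpha}{X}$, so $J_z$
is a constant multiple of $1/j$. Taking $\lambda=0$ and $X=0$ in
\eqref{descentfla} gives $J_z(0)=z^{-\rho}/|W|$. Finally $z^{2\rho}=1$, because
$2\rho$ is a sum of roots.
\end{proof}

Summing \eqref{descentfla} over $\lambda$, we obtain for all small $X$
\begin{equation}\label{average}
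f_\eps(se^X)=J_s(X)\int_\ft B_{s,\eps}(se^Y)\,d\nu_{s,X}(Y),\qquad
B_{s,\eps}(t):=\sum_{\substack{\mu\in P\\ \varpi(\mu)\neq0}}
e^{-\pi\eps|\mu|^2}\frac{t^\mu}{\varpi^s(\mu)}\,.
\end{equation}

\subsection{Projections of adjoint orbits}\label{sec:orbits}

Write $\nu_X:=\nu_{e,X}$. For $U\in\F$, let $\Lambda_U^*\subset U$ be the
lattice dual to $P\cap U$. Densities on $U$ are taken with respect to the
Lebesgue measure for which $\Lambda_U^*$ has covolume one.

We use the theorem of Okounkov \cite{Oko} and Graham \cite{Gra} that the
Duistermaat--Heckman measure of a torus action on a polarized projective
variety is log-concave. It applies to $\nu_X$ for $X\in P$. Log-concavity is
preserved by linear maps and weak limits, and a log-concave probability measure
that is not supported in an affine hyperplane has a log-concave density
\cite{Bor}. In particular, $\nu_X$ is log-concave for every $X\in\ft$.

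\begin{lem}\label{qU}
Let $U\in\F$ be non-zero and $X\in\ft\setminus\{0\}$. Then $(\pr_U)_*\nu_X$ has
a density which is continuous and positive near $0$. Its value $q_U(X)$ at $0$
is a continuous function of $X$, homogeneous of degree $-\dim U$, and
$q_{wU}=q_U$ for all $w\in W$.
\end{lem}

\begin{proof}
Since $\g$ is simple, the random vector $\Ad_kX$ has mean zero and covariance
$|X|^2/\dim G$ times the identity. Hence $(\pr_U)_*\nu_X$ is a centered
log-concave measure which is not supported in a hyperplane. Its barycenter $0$
lies in the interior of its support, where its density is continuous and
positive. If $X_n\to X$, the corresponding measures converge weakly, so their
log-concave densities converge almost everywhere \cite[Proposition 2]{CS}.
Their logarithms are concave, so the convergence is uniform near $0$
\cite[Theorem 10.8]{Roc}. This proves that $q_U$ is continuous. Homogeneity is
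clear, and the last claim follows from the $W$-invariance of $\nu_X$ and $P$.
\end{proof}

\section{Geometry of the level sets of the commutator map}\label{sec:geom}

For $a,b\in G$, let $\fz(a,b)\subset\g$ be the space of vectors fixed by
$\Ad_a$ and $\Ad_b$. The goal of this section is the following statement.

\begin{prop}\label{regularpoint}
Every non-central $g\in G$ can be written as $g=[a,b]$ with $\fz(a,b)=0$.
\end{prop}

\subsection{Two classical facts}

\begin{lem}\label{submersion}
In any compact Lie group, the commutator map is a submersion at every pair
$(a,b)$ with $\fz(a,b)=0$.
\end{lem}

\begin{proof}
Put $g=[a,b]$ and $b'=aba^{-1}$. In the right trivialization, the image of the
differential is the sum of the images of $1-\Ad_{b'}$ and $\Ad_a-\Ad_g$. A
vector orthogonal to both is fixed by $b'$ and by $ga^{-1}=b'a^{-1}b'^{-1}$.
It is therefore fixed by $a$ and $b$.
\end{proof}

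\begin{lem}\label{goto}
Every $g\in G$ can be written as $g=[a,b]$ with $a$ regular.
\end{lem}

\begin{proof}
This is Got\^o's argument \cite{Got}. We may assume $g\in T$. Let $a$ be an
element of the normalizer of $T$ representing a Coxeter element $w$. As $w-1$
is invertible on $\ft$, the map $b\mapsto[a,b]=w(b)b^{-1}$ sends $T$ onto $T$.
The element $a$ is regular by a theorem of Kostant \cite{Kos}.
\end{proof}

\subsection{Local model}\label{sec:local}

In this subsection and the next, we fix a pair $(a,b)$ such that $a\in T$ is
regular, $g:=[a,b]$ is not central, and $\fs:=\fz(a,b)\subset\ft$ is non-zero.
Let $L$ be the centralizer of the torus $S:=\exp\fs$. It is connected and
contains $T$, $b$ and $g$. We write $\fl$ for its Lie algebra.

The space $\fl^\perp+[\fl^\perp,\fl^\perp]$ is a non-zero ideal of $\g$, hence
equal to $\g$. Since $g$ is not central, it acts non-trivially on $\fl^\perp$.
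We can thus choose a non-zero weight $\gamma$ of $S$ such that $g$ acts
non-trivially on the real isotypic component $V\subset\fl^\perp$ associated
with $\pm\gamma$. Let $\fs'\subset\fs$ be the kernel of $\gamma$, and let
$L'\supset L$ be the centralizer of $\fs'$. Its Lie algebra contains $V$.
Choose $Z_0\in\fs$ orthogonal to $\fs'$ such that $(\ad Z_0)^2=-1$ on $V$. Then
\begin{equation}\label{tsplit}
\ft=(\ft\cap\fs^\perp)\oplus\fs'\oplus\R Z_0.
\end{equation}

Let $\cC_L\subset\cC'$ be the conjugacy classes of $g$ in $L$ and in $L'$. The
set $\cC'\cap L$ is the fixed point set of $S$ in $\cC'$, and it coincides with
$\cC_L$ near $g$, since the two manifolds have the same tangent space there.
The normal space of $\cC_L$ in $\cC'$ at $g$ is a non-zero representation of
$S$ without fixed vectors, so its dimension is at least $2$.

Since $a$ is regular and $G$ is simply connected, the centralizer of $a$ is
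$T$. The formula $\xi(k\,ae^Xk^{-1}):=X$, for $k\in G$ and small $X\in\ft$,
therefore defines a smooth invariant map $\xi$ near the conjugacy class of $a$.
This class contains $x_0:=g^{-1}a=bab^{-1}$, and
\begin{equation}\label{dxi}
\xi(e^Yx_0)=\pr_\ft\Ad_b^{-1}Y+O(|Y|^2),\qquad Y\in\g.
\end{equation}
On a neighborhood of $o:=(0,g)$ in $\ft\times\cC'$, define
\begin{equation}\label{F}
F(X,u):=\xi(u^{-1}ae^X)-X\in\ft.
\end{equation}
If $F(X,u)=0$, then $u^{-1}ae^X=b'(ae^X)b'^{-1}$ for some $b'$ close to $b$,
which means that $[ae^X,b']=u$.

\begin{lem}\label{model}
Near $o$, the map $F$ is orthogonal to $\fs'$, and its restriction to
$\ft\times\cC_L$ is orthogonal to $\fs$. The differential $dF_o$ maps the
tangent space of $\ft\times\cC_L$ onto $\ft\cap\fs^\perp$, and it vanishes on
the $S$-invariant complement of this tangent space.
\end{lem}

\begin{proof}
Let $M$ be $L$ or $L'$, let $Z_1$ be central in its Lie algebra, and let
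$\theta$ be its Maurer--Cartan form. The form $\ip{Z_1}{\theta}$ is
bi-invariant and vanishes along conjugacy classes. Every element of $M$ close
to $x_0$ is $M$-conjugate to some $ae^X$ with $X$ small, so
$\ip{Z_1}{\theta}=d\ip{Z_1}{\xi}$ near $x_0$ in $M$. It follows that
$\ip{Z_1}{F(X,u)}$ is constant when $X$ varies and $u$ moves in the $M$-class
of $g$. Since $F(o)=0$, this proves the first sentence.

Next, let $Z_1\in\ft$ be orthogonal to the image under $dF_o$ of the tangent
space of $\ft\times\cC_L$, and put $Z_2:=\Ad_bZ_1\in\fl$. Varying $u$ and using
\eqref{dxi}, we find that $Z_2$ is orthogonal to $(1-\Ad_g^{-1})\fl$, so
$\Ad_gZ_2=Z_2$. Varying $X$, we then find that for all $X\in\ft$
\[
0=\ip{Z_2}{\Ad_g^{-1}X}-\ip{Z_1}{X}=\ip{Z_2-Z_1}{X}.
\]
Thus $\pr_\ft Z_2=Z_1$. As $|Z_2|=|Z_1|$, we get $Z_2=Z_1$, that is,
$Z_1\in\fs$. The last assertion holds because $F$ is invariant under
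conjugation of $u$ by $S$.
\end{proof}

\subsection{Indefiniteness of the Hessian}

By Lemma \ref{model}, the function $\phi:=\ip{Z_0}{F}$ has a critical point at
$o$.

\begin{lem}\label{indefinite}
The Hessian of $\phi$ at $o$ takes both signs on the tangent vectors of the
curves $t\mapsto(0,e^{tY}ge^{-tY})$ with $Y\in V$.
\end{lem}

\begin{proof}
Equip $V$ with the complex structure $i=\ad Z_0$ and with the Hermitian product
$(\cdot,\cdot)$ which is linear in the first variable and has real part
$\ip{\cdot}{\cdot}$. Then $L$ acts unitarily on $V$, and
$\ip{Z_0}{[Y,Y']}=\im(Y',Y)$ for $Y,Y'\in V$. Let $A_0$, $A$ and $H$ be the
operators on $V$ induced by $a$, $x_0$ and $g^{-1}$. Then $A=HA_0$, and
$A\neq A_0$ by the choice of $V$. Since $x_0=bab^{-1}$ with $b\in L$, the
operators $A$ and $A_0$ are conjugate. They do not have the eigenvalue $1$,
because $a$ is regular.

Given $Y\in V$, put $Y':=(1-A)^{-1}(1-H)Y$. The Campbell--Hausdorff formula
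gives
\begin{align*}
e^{tY}g^{-1}e^{-tY}a&=\exp\Big(t(1-H)Y-\tfrac{t^2}{2}[Y,HY]+O(t^3)\Big)x_0,\\
e^{tY'}x_0e^{-tY'}&=\exp\Big(t(1-A)Y'-\tfrac{t^2}{2}[Y',AY']+O(t^3)\Big)x_0.
\end{align*}
These curves agree to first order, and $\xi$ vanishes on the second one. By
\eqref{dxi} and $\Ad_bZ_0=Z_0$, we get
$\phi(0,e^{tY}ge^{-tY})=\frac{t^2}{2}Q(Y)+O(t^3)$, where
\[
Q(Y)=\im(AY',Y')-\im(HY,Y).
\]
For $v\in V$, let us take $p:=(1-A_0)^{-1}v$ and $Y:=A_0p=p-v$. Then $HY=Ap$
and $(1-A)Y'=Y-Ap=(1-A)p-v$. Hence
\[
Y'=Ev,\qquad E:=(1-A_0)^{-1}-(1-A)^{-1}.
\]
Using $Y=Ap+(1-A)Y'$ and the unitarity of $A$, we compute
\[
\im(HY,Y)=\im\big(Ap,(1-A)Y'\big)=-\im\big((1-A)p,Y'\big),
\]
while $\im(AY',Y')=-\im((1-A)Y',Y')$. Therefore
\[
Q(Y)=\im\big((1-A)(p-Y'),Y'\big)=\im(v,Ev).
\]
The operators $(1-A)^{-1}-\frac12$ and $(1-A_0)^{-1}-\frac12$ are
skew-Hermitian, so $E=iD$ with $D$ Hermitian, and $Q(Y)=-(Dv,v)$. Now $D$ is
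non-zero because $A\ne A_0$, and it has trace zero because $A$ and $A_0$ are
conjugate. So $D$ has eigenvalues of both signs.
\end{proof}

\subsection{Proof of Proposition \ref{regularpoint}}

By Lemma \ref{goto}, there are pairs $(a,b)$ such that $a$ is regular and
$[a,b]$ is conjugate to the given element. Choose one for which $\dim\fz(a,b)$
is minimal, with $a\in T$. Suppose that $\fs=\fz(a,b)\ne0$, so that we are in
the setting of Section \ref{sec:local}.

Let $\cN$ be the zero set near $o$ of the component of $F$ in
$\ft\cap\fs^\perp$. By Lemma \ref{model}, it is a submanifold transverse to
$\ft\times\cC_L$, and we may take it to be a small ball. Hence
$\cN_0:=\cN\cap(\ft\times\cC_L)$ has codimension at least $2$ in $\cN$, and
$\cN\setminus\cN_0$ is connected. By the same lemma, $\phi$ vanishes on
$\cN_0$, and the vectors of Lemma \ref{indefinite} are tangent to $\cN$. So
$\phi$ takes both signs on $\cN\setminus\cN_0$, and it vanishes at some point
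$(X,u)$ of this set, as close to $o$ as we wish. By \eqref{tsplit} we have
$F(X,u)=0$. Thus $u=[a',b']$, where $a'=ae^X\in T$ is regular, $b'$ is close to
$b$, and $u$ is conjugate to $g$ but does not lie in $L$.

The centralizers of the elements of $\ft$ form a finite family of closed
subgroups of $G$. If $b'$ is close enough to $b$, every member of this family
that contains $b'$ also contains $b$. Hence $\fz(a',b')\subset\fs$. Equality
would give $b'\in L$ and then $u\in L$. So $\dim\fz(a',b')<\dim\fs$, which
contradicts minimality. Thus $\fz(a,b)=0$, and conjugating the pair concludes
the proof.\qed

\section{The Frobenius series at non-central elements}\label{sec:noncentral}

\subsection{Multiple Bernoulli series}

Let $U$ be a real vector space with a lattice $\Lambda$. Let $\mathcal A$ be a
finite family of non-zero linear forms on $U$, with repetitions allowed, which
are integral on $\Lambda$ and span $U^*$. We call $a\in\mathcal A$ a
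\emph{coloop} if the other members of $\mathcal A$ do not span $U^*$. Their
common kernel is then a line $\ell_a$, and we write $\omega_a$ for a generator
of $\Lambda\cap\ell_a$. A prime on a sum means that terms with vanishing
denominator are omitted. Series of the following kind are studied in detail in
\cite{Sze,BV}; we need only two elementary properties.

\begin{lem}\label{absolute}
The sum $\sum'_{\mu\in\Lambda}\prod_{a\in\mathcal A}|a(\mu)|^{-\sigma}$ is
finite for $\sigma=2$. If $\mathcal A$ has no coloop, it is finite for
$\sigma=1$.
\end{lem}

\begin{proof}
We may assume $k:=\dim U>0$. Let $\mathcal B$ be the set of subfamilies of
$\mathcal A$ that are bases of $U^*$. Each of them embeds $\Lambda$ in $\Z^k$,
and in each term of the sum all $|a(\mu)|$ are at least $1$. This gives the
first claim. Let $\theta_a$ be the proportion of bases that contain $a$. If
there is no coloop, then $\theta:=\max_a\theta_a<1$. The inequality of
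arithmetic and geometric means gives
\[
\prod_{a\in\mathcal A}|a(\mu)|^{-1}\le\prod_{a\in\mathcal A}|a(\mu)|^{-\theta_a/\theta}
\le\frac1{|\mathcal B|}\sum_{\mathbf b\in\mathcal B}\prod_{a\in\mathbf b}|a(\mu)|^{-1/\theta}.
\]
The sum over $\mu$ is therefore at most $\big(\sum_{n\ne0}|n|^{-1/\theta}\big)^k$.
\end{proof}

\begin{lem}\label{bernoulli}
Assume that $U\subset\ft$ and $\Lambda\subset P$. Then the element
\[
B(t):=\sideset{}{'}\sum_{\mu\in\Lambda}\frac{t^\mu}{\prod_{a\in\mathcal A}a(\mu)}
\]
of $L^2(T)$ is continuous on the open set
$\Omega:=\{t\mid t^{\omega_a}\neq1\text{ for every coloop }a\}$.
\end{lem}

\begin{proof}
Let $\mathcal A_1$ be the set of coloops, $\mathcal A_0$ its complement, and
$U_0$ the common kernel of $\mathcal A_1$. Then
$U=U_0\oplus\bigoplus_{a\in\mathcal A_1}\ell_a$. The forms in $\mathcal A_0$
vanish on the lines $\ell_a$. Their restrictions to $U_0$ span $U_0^*$, and
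none of them is a coloop there, since it would be a coloop of $\mathcal A$. The
lattice
$\Lambda':=(\Lambda\cap U_0)\oplus\bigoplus_{a\in\mathcal A_1}\Z\omega_a$ has
finite index in $\Lambda$. The contribution of a coset $\mu_0+\Lambda'$ to
$B(t)$ is
\begin{equation}\label{factor}
t^{\mu_0}\bigg(\sideset{}{'}\sum_{\mu\in\Lambda\cap U_0}
\frac{t^\mu}{\prod_{a\in\mathcal A_0}a(\mu_0+\mu)}\bigg)
\prod_{a\in\mathcal A_1}\bigg(\sideset{}{'}\sum_{n\in\Z}
\frac{t^{n\omega_a}}{a(\mu_0)+n\,a(\omega_a)}\bigg).
\end{equation}
The first series converges absolutely, by Lemma \ref{absolute} applied to the
projection of $\Lambda$ to $U_0$. Each of the others differs by an absolutely
convergent series from a multiple of the sawtooth series
$\sum_{n\ne0}t^{n\omega_a}/n$, which converges locally uniformly where
$t^{\omega_a}\neq1$. So the rectangular partial sums of \eqref{factor} converge
both in $L^2(T)$ and locally uniformly on $\Omega$, and the lemma follows.
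\end{proof}

\subsection{Application to the root system}

\begin{lem}\label{rootlemma}
Let $s\in T$ be non-central.
\begin{enumerate}
\item[(i)] The set $A_s$ spans $\ft$.
\item[(ii)] Let $\ell\in\F$ be a line which is orthogonal to all but exactly
one of the roots in $A_s$. Then a generator $\omega$ of $P\cap\ell$ satisfies
$s^\omega\neq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The span of $A_s$ is non-zero. It is stable under $W_s$ and under the
reflections in the roots of $A_s$, hence under $W$. As $W$ acts irreducibly on
$\ft$, this proves (i).

For (ii), let $\sigma\in P$ be the sum of all $\alpha\in\Phi$ with
$\ip{\alpha}{\omega}>0$. It is fixed by the reflections in the roots orthogonal
to $\ell$. These roots span $\ell^\perp$, because $\ell$ is a flat. Hence
$\sigma\in P\cap\ell=\Z\omega$. Exactly one root in the sum is non-trivial on
$s$, so $s^\sigma\neq1$.
\end{proof}

\begin{prop}\label{continuity}
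As $\eps\to0$, the functions $f_\eps$ converge locally uniformly on
$G\setminus Z$. Their limit is a density of $\tau$.
\end{prop}

\begin{proof}
Let $s\in T$ be non-central. By \eqref{moebius}, the function $B_{s,\eps}$ of
\eqref{average} is the convolution of a heat kernel of $T$ with
\[
B_s:=\sum_{U\in\F_s}m_s(U)\,B_{s,U},\qquad
B_{s,U}(t):=\sideset{}{'}\sum_{\mu\in P\cap U}\frac{t^\mu}{\varpi^s(\mu)}\,.
\]
If a root of $A_s$ is orthogonal to $U$, then $B_{s,U}=0$. Otherwise, Lemma
\ref{rootlemma}(i) allows us to apply Lemma \ref{bernoulli} with
$\Lambda=P\cap U$ and
$\mathcal A=(\ip{\alpha^\vee}{\cdot}|_U)_{\alpha\in A_s}$. The line attached to
a coloop $\beta\in A_s$ is
\[
U\cap\bigcap_{\alpha\in A_s\setminus\{\beta\}}\alpha^\perp,
\]
and it satisfies the assumptions of Lemma \ref{rootlemma}(ii). Thus
$s\in\Omega$.

It follows that $B_s\in L^2(T)$ is continuous near $s$. Consequently
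$B_{s,\eps}\to B_s$ uniformly on a neighborhood of $s$. Since $\nu_{s,X}$ is a
probability measure on the ball of radius $|X|$, formula \eqref{average} shows
that $f_\eps(se^X)$ converges uniformly for small $X$. The $f_\eps$ are class
functions, so the first claim follows. By \eqref{weak}, the limit is a density
of $\tau$ on $G\setminus Z$. Finally $\tau(Z)=0$, because $c^{-1}(Z)$ is a
proper analytic subset of $G\times G$.
\end{proof}

Away from the smallest conjugacy classes, the regularization is not needed.

\begin{prop}\label{absconv}
The series \eqref{frob} converges absolutely and uniformly near every element
whose conjugacy class has dimension greater than $2r$.
\end{prop}

\begin{proof}
Let $s\in T$ satisfy $|A_s|>r$. By Lemmas \ref{descent} and \ref{absolute}, it
suffices to show that $A_s$ has no coloop on $\ft$. Let $\beta$ be a coloop,
with line $\ell$. Then every root other than $\pm\beta$ which is not orthogonal
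to $\ell$ belongs to $\Phi_s$.

Let $\alpha\in\pm A_s\setminus\{\pm\beta\}$ satisfy $\ip{\alpha}{\beta}<0$.
Then $\alpha+\beta$ is a root, so it lies in $\Phi_s$. Neither $\alpha+2\beta$
nor $2\alpha+\beta$ is a root, since it would lie in $\Phi_s$ and force
$s^\beta=1$ or $s^\alpha=1$. Hence $\alpha$ and $\beta$ have the same length,
and the reflection in $\alpha+\beta$ is an element of $W_s$ sending $\beta$ to
$-\alpha$. So $\pm\alpha$ is a coloop as well.

The coloops are therefore orthogonal to the other members of $A_s$. Their span
is then stable under $W_s$ and under all reflections in $A_s$, so it is $\ft$.
Hence every member of $A_s$ is a coloop, and $|A_s|=r$, a contradiction.
\end{proof}

\section{The Frobenius series at central elements}\label{sec:central}

From now on, $f$ denotes the continuous function on $G\setminus Z$ provided by
Proposition \ref{continuity}.

\begin{prop}\label{central}
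Let $z\in Z$. Formula \eqref{mainfla} holds for all sufficiently small
$X\in\ft\setminus\{0\}$.
\end{prop}

\begin{proof}
We have $\varpi^z=1$ and $\nu_{z,X}=\nu_X$. Write $z=e^\zeta$ with
$\zeta\in\ft$. By \eqref{average}, \eqref{moebius} and Lemma \ref{descent},
\begin{equation}\label{theta}
f_\eps(ze^X)=\frac{z^\rho}{|W|\,j(X)}\sum_{U\in\F}m(U)
\int_\ft\Theta_{U,\eps}(\zeta+Y)\,d\nu_X(Y),
\end{equation}
where
$\Theta_{U,\eps}(Y):=\sum_{\mu\in P\cap U}e^{-\pi\eps|\mu|^2}e^{2\pi i\ip{\mu}{Y}}$.
The flat $U=\{0\}$ belongs to $\F^z$, and its integral equals $1=q_{\{0\}}$.
For $U\ne\{0\}$, let $\gamma_\eps$ be the probability density on $U$
proportional to $e^{-\pi|Y|^2/\eps}$. Poisson summation gives
\begin{equation}\label{poisson}
\Theta_{U,\eps}(\zeta+Y)=\sum_{\eta\in\pr_U\zeta+\Lambda_U^*}\gamma_\eps(\pr_UY+\eta).
\end{equation}
Choose $\delta>0$ such that, for all $U$, every non-zero vector of
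$\pr_U\zeta+\Lambda_U^*$ has length at least $2\delta$. Let $0<|X|\le\delta$.
On the support of $\nu_X$, the sum of the terms of \eqref{poisson} with
$\eta\neq0$ tends uniformly to $0$ as $\eps\to0$. The term $\eta=0$ occurs if
and only if $\pr_U\zeta\in\Lambda_U^*$, that is, $U\in\F^z$. By Lemma \ref{qU},
its integral against $\nu_X$ tends to $q_U(X)$. For small $X\ne0$ the element
$ze^X$ is not central, so the left-hand side of \eqref{theta} tends to
$f(ze^X)$.
\end{proof}

Let $I_z:=\{i\mid z^{\omega_i}=1\}$ and $U_z:=U_{I_z}$, and let $N_z\subset W$
be the stabilizer of the subspace $U_z$.

\begin{cor}\label{leading}
As $X\to0$, one has
\begin{equation}\label{leadingfla}
f(ze^X)=\frac{|m(U_z)|}{|N_z|}\;q_{U_z}(X)\,\big(1+O(|X|)\big).
\end{equation}
In particular, $f(ze^X)\,|X|^{r_z}$ lies between two positive constants for
small $X\neq0$.
\end{cor}

\begin{proof}
Since $W$ fixes $z$, it follows from \eqref{standard} that $\F^z$ consists of
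the conjugates of the $U_I$ with $I\subset I_z$. The members of $\F^z$ of
largest dimension are thus the $|W|/|N_z|$ conjugates of $U_z$, and this
dimension is $r_z$. By Lemma \ref{qU}, each $q_U(X)\,|X|^{\dim U}$ lies between
two positive constants. So \eqref{mainfla} gives \eqref{leadingfla} with
$z^\rho m(U_z)$ in place of $|m(U_z)|$. This integer is non-zero, and it is
positive because $f\ge0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

The continuity of $f$ and the convergence of $f_\eps$ are given by Proposition
\ref{continuity}, and \eqref{mainfla} is Proposition \ref{central}. Let $g$ be
non-central. By Proposition \ref{regularpoint} and Lemma \ref{submersion}, the
map $c$ is a submersion at some point of $c^{-1}(g)$. Hence $\tau$ dominates a
positive multiple of the Haar measure near $g$, and $f(g)>0$ by continuity.

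An element close to $z\in Z$ is conjugate to some $ze^X$ with $X\in\ft$ and
$|X|$ equal to its distance from $z$. So \eqref{twosided} holds near $Z$ by
Corollary \ref{leading}. It holds on the complement of a neighborhood of $Z$ by
compactness, since $f$ is continuous and positive there. This proves Theorem
\ref{main}.

We have $r_z\le r=r_e$. The function $d(\cdot,e)^{-r}$ lies in $L^p$ exactly
for $p<\dim G/r=h+1$, and it lies in weak $L^{h+1}$. Thus \eqref{twosided}
implies parts (i) and (ii) of Corollary \ref{cor}. For (iii), extend $q_{U_z}$
to an $\Ad$-invariant function on $\g\setminus\{0\}$, homogeneous of degree
$-r_z$, and integrate \eqref{leadingfla} over a ball in exponential
coordinates.\qed

\subsection{Proof of Theorem \ref{gen}}

A pair with central commutator generates a nilpotent subgroup, which is not
dense. Conversely, let $\cC$ be a non-central conjugacy class. By Proposition
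\ref{regularpoint} and Lemma \ref{submersion}, the set
\[
\Sigma:=\{(a,b)\mid[a,b]\in\cC,\ \fz(a,b)=0\}
\]
is a non-empty manifold of dimension $\dim G+\dim\cC$.

Let $H\subset G$ be a proper closed subgroup. As $\cC$ generates a dense
subgroup of $G$, the set $\cC\cap H$ is a proper analytic subset of the
connected manifold $\cC$. It is therefore a countable union of submanifolds of
dimension less than $\dim\cC$. By Lemma \ref{submersion}, the commutator map of
$H$ is a submersion at the points of $\Sigma_H:=\Sigma\cap(H\times H)$. So
$\Sigma_H$ is covered by countably many manifolds of dimension less than
$\dim H+\dim\cC$. The set $\Sigma_H$ is invariant under conjugation by $H$.
Using local sections of $G\to G/H$, we see that the union of its $G$-conjugates
is covered by smooth images of countably many manifolds of dimension less than
$\dim G+\dim\cC$. It thus has measure zero in $\Sigma$.

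A compact Lie group has only countably many conjugacy classes of closed
subgroups \cite{Pal}. Hence almost every point of $\Sigma$ generates a dense
subgroup. Conjugating such a pair, we obtain any prescribed element of $\cC$ as
its commutator.\qed

\subsection{Examples}

The exponents \eqref{rz} are read off from the fundamental weights. If
$G=\mathrm{SU}(n)$ and $z$ has order $k$, then $r_z=n/k-1$. For $z\neq e$, one
finds $r_z=n-1$ in type $B_n$, $r_z=\lfloor n/2\rfloor$ in type $C_n$, $r_z=2$
in type $E_6$ and $r_z=4$ in type $E_7$. If $z$ generates the center of
$\mathrm{SU}(n)$, then $\F^z=\{\{0\}\}$ and $|m(\{0\})|=(n-1)!$, so that
\[
f(ze^X)=\frac1{n\,j(X)}\qquad\text{for small }X.
\]

For $G=\mathrm{SU}(2)$ and $x=\ip{\alpha}{X}>0$, we have $q_\ft(X)=1/x$ and
$m(\{0\})=-1$. Formula \eqref{mainfla} at the identity becomes
\[
f(e^X)=\frac{\pi(1-x)}{2\sin\pi x}=\sum_{n\ge1}\frac{\sin n\pi x}{n\sin\pi x}\,.
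\]
This series does not converge absolutely, so the restriction in Proposition
\ref{absconv} cannot be dropped.

For $G=\mathrm{SU}(3)$, let $X=2\pi i\,\mathrm{diag}(x_1,x_2,x_3)$ be small,
with $x_1>0\ge x_2\ge x_3$ and $x_1+x_2+x_3=0$. Put $u=x_1-x_2$ and
$v=x_1-x_3$. The flats are $\ft$, three conjugate lines $\ell$ and $\{0\}$,
with M\"obius values $1$, $-1$ and $2$. The Gelfand--Tsetlin description of
$\nu_X$ gives $q_\ft(X)=2/(uv)$ and $q_\ell(X)=2x_1/(uv)$. Since $u+v=3x_1$, we
obtain
\[
f(e^X)=\frac{1}{6\,j(X)}\Big(\frac{2}{uv}-\frac{6x_1}{uv}+2\Big)
=\frac{(1-u)(1-v)}{3\,j(X)\,uv}\,.
\]
In particular, the leading term of $f$ at the identity is not a function of the
distance alone.

\end{document}
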